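\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\title{Orbital magnetization and the St\v{r}eda formula\\ for interacting electrons in disordered insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defini}{Definition}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\EE}{{\bf E}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TR}{{\rm Tr}}
\newcommand{\Hs}{{\sf H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\vspace{.2cm}}

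\begin{document}

\maketitle

\begin{abstract}
The orbital magnetization is calculated for lattice fermions with homogeneous disorder and finite-range interactions of arbitrary strength. Whenever the zero-temperature pressure of an insulator is differentiable in the magnetic field, its derivative is shown to be given by an explicit bulk formula. This holds for every homogeneous gapped ground state, also in the presence of topological order, and under a many-body version of a mobility gap. Differentiability is proved under a stability hypothesis which involves only short-range perturbations. For incompressible states this yields St\v{r}eda's formula for the true ground states at nearby fields, without assuming a gap at those fields. The main tool is a transformation of states which changes the field by drawing flux adiabatically from a sparse array of thick vortices.
\end{abstract}

\section{Introduction}

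An insulator without time reversal symmetry can carry a magnetic moment which stems from the motion of its electrons. For independent electrons this orbital magnetization is well understood. In Bloch theory it is given by a Berry phase formula \cite{XSN,CTVR}, and Schulz-Baldes and Teufel \cite{ST} proved a formula for disordered systems whose Fermi level lies among localized states. These works leave open the case of correlated electrons (see the review \cite{Res}). It has been treated by density functional theory \cite{SVXN}, by Green function methods \cite{NKT} and by formal perturbation theory in a slowly varying field \cite{CS}, but we know of no mathematical derivation at zero temperature. The question has gained weight with the discovery of fractional Chern insulators. These owe their existence to interactions, and experiments identify them by the way their density changes with the field, that is, by St\v{r}eda's formula \cite{Str}. This work derives both the magnetization and St\v{r}eda's formula for interacting lattice fermions.

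\vspace{.2cm}

Let $H^B_\Lambda$ be the many-body Hamiltonian in a cube $\Lambda\subset\ZM^d$, $d=2,3$, with the chemical potential included. Here $B$ is the deviation of a constant magnetic field from an arbitrary reference value. With $\EE$ denoting the disorder average, the pressure is
\begin{equation}
\label{eq-pressure}
p(\beta,B)\;=\;\lim_{\Lambda\uparrow\ZM^d}\;\frac{1}{\beta|\Lambda|}\;\EE\,\ln\TR\,e^{-\beta H^B_\Lambda}\;,
\qquad
p(\infty,B)\;=\;\lim_{\beta\to\infty}p(\beta,B)\;,
\end{equation}
and the magnetization is its derivative w.r.t.\ $B$. For independent particles this derivative can be calculated with Bellissard's calculus \cite{Bel,ST}. With interactions the usual tools fail, for three reasons. First, the pressure is in general not convex in $B$. Second, ground states at different fields usually have different densities, so that no charge conserving quasi-adiabatic evolution with a bounded generator connects them \cite{MMMTW}. Third, cutting the system into cubes of side $\ell$ changes the pressure by $\Oo(1/\ell)$, while the vector potential in a cube is of size $|B|\ell$. No choice of $\ell$ makes the error $o(|B|)$ and the potential small. Our first result is the following.

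\vspace{.2cm}

\noindent{\bf Theorem} (detailed version in Theorems~\ref{theo-mag} and \ref{theo-open} below) {\it Let $\omega$ be a homogeneous ground state at $B=0$ with a gap in the bulk. Let $\Psi$ and $H_\omega$ be its GNS vector and Hamiltonian, $j(x)$ the density of the charge current at $x$, and $j^E$ the density of the energy current at the origin. With cyclic indices and $H_\omega$ inverted on $\Psi^\perp$, set
\begin{equation}
\label{eq-Mintro}
M_l\;=\;\Im m\sum_{x\in\ZM^d}\EE\,\Big(\langle j_{l+2}(x)\Psi\,|\,H_\omega^{-2}\,j^E_{l+1}\Psi\rangle-\langle j_{l+1}(x)\Psi\,|\,H_\omega^{-2}\,j^E_{l+2}\Psi\rangle\Big)\;.
\end{equation}
If $p(\infty,\cdot)$ is differentiable at $B=0$, then its gradient is $M$. It is differentiable if $\omega$ is stable, and also if $\omega$ is the only homogeneous ground state and the gap stays open for small $B$.}

\vspace{.2cm}

Stability means that the ground state energy has a derivative, with a H\"older remainder, in the direction of ordinary short-range perturbations (Section~\ref{sec-stable}). It is a condition at $B=0$ alone. In the stable case the temperature may be as large as any positive power of $|B|$.

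The gap is only used to show that the fluctuations of charge and energy are divergences of local dipole fields. We call states with this property insulating (Section~\ref{sec-insul}), in the spirit of Kohn \cite{Koh}. For all of them $M$ is half the curl of the energy dipole field. Anderson insulators belong to this class, and for them $M$ reduces to the formula of \cite{ST} (Section~\ref{sec-free}).

\vspace{.2cm}

\noindent{\bf Theorem} (detailed version in Theorem~\ref{theo-Streda} below) {\it Let $\omega$ be gapped, and a stable ground state for all chemical potentials $\mu$ in an open interval. Let $\sigma$ be its Hall conductivity. Then $\partial_\mu M=\sigma$, and every homogeneous ground state at field $B$ has the density
\begin{equation}
\label{eq-Stredaintro}
\rho(B)\;=\;\rho(0)\,+\,\sigma\cdot B\,+\,\Oo(|B|^{1+\kappa})\;,\qquad\kappa>0\;.
\end{equation}}

Nothing is assumed about the spectrum at $B\neq0$, nor about the anyons of $\omega$, and $\sigma$ may be fractional. For independent particles in a gap, \eqref{eq-Stredaintro} is classical \cite{Bel,CMM}. With interactions, the closest rigorous results known to us are the following. On tori with a gap, density, flux and Hall conductance obey a Diophantine relation \cite{BBDF}. In infinite volume, Kubo's formula for $\sigma$ is justified in \cite{WMMMT}, and $\sigma$ is shown to be constant in $B$ for weak interactions in \cite{MMMTW}. At positive temperature and under local indistinguishability, the magnetization equals the edge current \cite{LMTW}. That the magnetization is tied to a correlation of charge and energy currents as in \eqref{eq-Mintro} is familiar from thermoelectric transport \cite{CHR,KSp}. What is new here is the proof that this expression is the derivative of the pressure.

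\vspace{.2cm}

The proof has two parts. As in \cite{Kit,KS2}, the Hamiltonian is first rewritten as a sum of terms which have the ground state as an eigenvector. In a magnetic field the two ways of writing it differ by a local magnetic moment, and this gives $M$. It remains to show that the rewritten Hamiltonian has no magnetization. For this purpose the appendix constructs a map which takes any state close to $\omega$ from one constant field to another. It uses Laughlin's flux insertion \cite{Lau} in its quasi-adiabatic form \cite{HW,KS}, with the flux drawn from vortices of radius $r$ carrying $q$ quanta each. The state in the vortices, with whatever anyons it contains, is then discarded. This costs an energy of order $r$, which is negligible per flux quantum if $q\gg r$. The field in a vortex is still weak if $q\ll r^2$. The window $r\ll q\ll r^2$ resolves the third difficulty above.

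Let us also state what is not proved. For strongly correlated models the gap and the stability remain hypotheses, and the insulating property is not verified for any interacting model without a gap. A fixed positive temperature, the susceptibility and Coulomb tails are not treated.

\section{Formalism}
\label{sec-setup}

Throughout, $C,C_N,c_N$ denote constants which may change from line to line, and $\Oo(b^\infty)$ means $\Oo(b^N)$ for all $N$. If $d=2$, then $\ZM^2$ is viewed as a subset of $\RM^3$ and all magnetic fields are orthogonal to it.

\subsection{The algebra $\Aa$ of observables}

Let $a^*_{x,i}$, $x\in\ZM^d$, $i=1,\ldots,L$, be fermionic creation operators. Set $n_x=\sum_ia^*_{x,i}a_{x,i}$, $n=n_0$ and $X=\sum_xx\,n_x$. A function $\phi$ on $\ZM^d$, which only matters modulo $2\pi$, defines a gauge automorphism by $g^\phi(a^*_{x,i})=e^{\imath\phi(x)}a^*_{x,i}$. Let $\Aa$ be the subalgebra of the CAR algebra which is invariant under all constant $\phi$, and $\Aa_\Lambda$ its part in $\Lambda\subset\ZM^d$. States on $\Aa$ are identified with gauge invariant states on the CAR algebra.

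The following facts can be found in \cite{AM}. Elements of $\Aa$ with disjoint supports commute. States on disjoint regions have a product. The von Neumann entropy $S$ is subadditive, and additive on products. Finally, there are trace preserving conditional expectations $\Pi_\Lambda:\Aa\to\Aa_\Lambda$, and these commute with $g^\phi$.

With $\Lambda_k=\{-k,\ldots,k\}^d$, let
$$
\|O\|_{N,x}\;=\;\|O\|+\sup_{k\geq0}\,(1+k)^N\,\|O-\Pi_{x+\Lambda_k}O\|\;.
$$
Gauge automorphisms preserve these norms. One has $O=\sum_kO_k$ with $O_k\in\Aa_{x+\Lambda_k}$ and $\|O_k\|\leq C_N(1+k)^{-N}\|O\|_{N,x}$. This leads to the next three estimates. First,
\begin{equation}
\label{eq-comm}
\|[O,O']\|\;\leq\;C_N\,(1+|x-y|)^{-N}\,\|O\|_{N,x}\,\|O'\|_{N,y}\;.
\end{equation}
Second, if $|\phi(z)-\phi(x)|\leq\epsilon|z-x|$ for all $z$, then
\begin{equation}
\label{eq-gauge}
\|g^\phi O-O\|\leq C\epsilon\,\|O\|_{10,x}\;,\qquad
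\Big\|g^\phi O-O-\sum_z\phi(z)\,\imath[n_z,O]\Big\|\leq C\epsilon^2\|O\|_{10,x}\;.
\end{equation}
Third, if $V_y\in\Aa_{y+\Lambda_R}$ with $R\geq1$ and $\|V_y\|\leq(1+|y-x|)^4$, then
\begin{equation}
\label{eq-deriv}
\sum_y\|[V_y,O]\|_{N,x}\;\leq\;C_N\,R^{c_N}\,\|O\|_{c_N,x}\;.
\end{equation}
In particular, the derivation $\nabla O=\imath[X,O]$ is bounded in the same way.

Now let $F_y(t)\in\Aa_{y+\Lambda_R}$ be self-adjoint, continuous in $t$ and of norm at most $J_0$. Then $\partial_t\alpha_t(O)=\alpha_t(\sum_y\imath[F_y(t),O])$, $\alpha_0={\rm id}$, defines automorphisms. The Lieb-Robinson bound \cite{NSY} shows that they are limits of the finite volume evolutions, with an error on local observables which tends to zero with the distance to the boundary. It also gives
\begin{equation}
\label{eq-LR}
\|\alpha_t(O)\|_{N,x}\;\leq\;C_N\,\big((1+J_0|t|)R\big)^{c_N}\,\|O\|_{c_N,x}\;.
\end{equation}

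\subsection{Disorder, magnetic translations and the Hamiltonian}

The disorder configurations $\xi$ form a standard probability space $\Omega$ with a measure preserving action of $\ZM^d$. Periodic systems are the case of a single point. Let $\Dd$ be the Fr\'echet $*$-algebra of measurable maps $\xi\mapsto O^\xi\in\Aa$ with
$$
\tn{O}_N\;=\;\big(\EE\,\|O^\xi\|_{N,0}^N\big)^{1/N}\;<\;\infty\qquad\mbox{for all }N\in\NM\;.
$$
Only moments are required to be finite, so rare regions with a large localization length are allowed. The truncation $O^{(R)}$ of $O\in\Dd$ is equal to $\Pi_{\Lambda_R}O^\xi$ if $\|O^\xi\|\leq R$, and to $0$ otherwise. By the inequalities of Chebyshev and H\"older,
\begin{equation}
\label{eq-trunc}
\tn{O-O^{(R)}}_N\,=\,\Oo(R^{-\infty})\;,\qquad\EE\,\|O-O^{(R)}\|\,\leq\,2/R\quad\mbox{if }\tn{O}_2\leq1\;.
\end{equation}

Fix a reference field $B_0$. The magnetic translation $T^B_y$ shifts the disorder by $y$ and maps $a^*_{z,i}$ to $e^{\frac{\imath}{2}(B_0+B)\cdot(y\times z)}a^*_{z+y,i}$. On $\Dd$ this is an action of $\ZM^d$ which commutes with $\nabla$. With $T_y=T^0_y$, one has
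\begin{equation}
\label{eq-TB}
T^B_y\;=\;g^{\phi_y}\,T_y\;,\qquad\phi_y(z)\;=\;\tfrac12\,B\cdot(y\times z)\;.
\end{equation}
The model is given by a self-adjoint energy density $h\in\Dd$ of finite range, with $\|h^\xi\|$ uniformly bounded. The Hamiltonian is the formal sum $H^B=\sum_xT^B_xh$, and $H^B_\Lambda$ consists of the terms supported in $\Lambda$. Thus, as in \cite{Bel,ST}, the field enters only through the translations. For Hubbard type models this is the usual Peierls substitution.

\subsection{States and the pressure}

From now on a state is a measurable family $\nu=(\nu^\xi)$ of states on $\Aa$, and $\nu(O)=\EE\,\nu^\xi(O^\xi)$. The states form a weak$^*$ compact subset of the dual of $L^1(\Omega,\Aa)$. A state is {\it $B$-covariant} if $\nu\circ T^B_y=\nu$ for all $y$, and {\it covariant} if it is $0$-covariant. By subadditivity, a $B$-covariant state has a mean entropy $s(\nu)=\lim_\ell\EE\,S(\nu|_{\Lambda_\ell})/|\Lambda_\ell|\in[0,L\ln2]$.

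\begin{lemma}
\label{lem-tile}
{\rm (i)} For every state $\nu$, field $B$ and $\ell\in\NM$ there is a $B$-covariant state $\bar\nu$ with
$$
\Big|\,\bar\nu(O)-\frac{1}{|\Lambda_\ell|}\sum_{x\in\Lambda_\ell}\nu(T^B_xO)\,\Big|\;\leq\;\frac{C}{\ell}\,\tn{O}_2\;,
\qquad
s(\bar\nu)\;\geq\;\frac{\EE\,S(\nu|_{\Lambda_\ell})}{|\Lambda_\ell|}\;.
$$
{\rm (ii)} If $\nu$ is $B'$-covariant and $0<|B-B'|\leq1$, then there is a $B$-covariant state $\bar\nu$ with $|\bar\nu(O)-\nu(O)|\leq C|B-B'|^{\frac12}\tn{O}_{10}$.
\end{lemma}

\pf Let $\nu_1$ be the product over $z\in(2\ell+1)\ZM^d$ of the restrictions of $\nu\circ T^B_{-z}$ to $z+\Lambda_\ell$. Let $\bar\nu$ be the average of $\nu_1\circ T^B_x$ over $x\in\Lambda_\ell$. If $x$ has distance $t$ from the complement of $\Lambda_\ell$, then $\nu_1(T^B_xO)$ and $\nu(T^B_xO)$ differ by at most $Ct^{-2}\tn{O}_2$. This gives the first bound, and concavity of the entropy gives the second. For (ii), note that $\nu(T^B_xO)-\nu(O)=\nu(T^B_xO-T^{B'}_xO)$ is bounded by $C|B-B'|\,\ell\,\tn{O}_{10}$ due to \eqref{eq-gauge}, and choose $\ell=\lceil|B-B'|^{-\frac12}\rceil$.
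\eop

The Gibbs inequality in finite volume, and Lemma~\ref{lem-tile}(i) applied to finite volume Gibbs states, show that the limit \eqref{eq-pressure} exists and that
\begin{equation}
\label{eq-var}
p(\beta,B)\;=\;\sup\big\{\,s(\nu)/\beta-\nu(h)\;\big|\;\nu\mbox{ is $B$-covariant}\,\big\}\;,\qquad0<\beta\leq\infty\;.
\end{equation}
Hence $e(B)=-p(\infty,B)$ is the minimum of $\nu(h)$. The minimizers are called {\it ground states at field $B$}, or just ground states if $B=0$. By Lemma~\ref{lem-tile}(ii), $|e(B)-e(0)|\leq C|B|^{\frac12}$.

\subsection{Insulating states}
\label{sec-insul}

\begin{defini}
Let $\omega$ be a covariant state. A self-adjoint $o\in\Dd$ is called bound in $\omega$ if there are self-adjoint $u_y\in\Dd$, $y\in\ZM^d$, with $\tn{u_y}_N=\Oo(|y|^{-\infty})$ for all $N$, such that
\begin{equation}
\label{eq-bound}
\widetilde{o}\;=\;o\,-\,\sum_y\,(T_{-y}u_y-u_y)
\end{equation}
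has zero variance in $\omega^\xi$ for almost all $\xi$. Its dipole density is then $D(o)=\sum_yy\,u_y$. The state $\omega$ is called insulating if $n$ and $h$ are bound in $\omega$.
\end{defini}

The sum in \eqref{eq-bound} is a lattice divergence. Thus $k=D(n)$ is the operator of electric polarization, and $D(h)$ is its analog for the energy. For an insulating state let us set
\begin{equation}
\label{eq-Mdef}
M\;=\;\tfrac12\;\omega\big(\nabla\times D(h)\big)\;,\qquad\sigma\;=\;-\,\tfrac12\;\omega(\nabla\times k)\;.
\end{equation}

\begin{lemma}
\label{lem-dipole}
Let $\omega$ be insulating. Then, for all $O\in\Dd$,
\begin{equation}
\label{eq-dress}
\omega(\nabla O)\;=\;\sum_x\omega\big(\imath[T_xk,O]\big)\;.
\end{equation}
Moreover, $M$ and $\sigma$ do not depend on the choices made in \eqref{eq-bound}.
\end{lemma}

\pf Let $o$ be bound. By Cauchy-Schwarz, $\omega([T_x\widetilde{o},O])=0$. Multiplying by $x$, summing and shifting the summation variable, which is allowed by \eqref{eq-comm}, gives
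$$
\sum_xx\;\omega([T_xo,O])\;=\;\sum_x\omega([T_xD(o),O])\;.
$$
For $o=n$ this is \eqref{eq-dress}. With covariance it follows that
$$
\omega(\nabla_iD_l(o))\;=\;\sum_x\omega(\imath[k_i,T_xD_l(o)])\;=\;\sum_xx_l\;\omega(\imath[k_i,T_xo])\;.
$$
The last expression does not involve the choice of $D(o)$.
\eop

\subsection{Stable ground states}
\label{sec-stable}

\begin{defini}
A ground state $\omega$ is called stable if there are $C,N$ and $\gamma>0$ such that, for all covariant states $\nu$ and all $O\in\Dd$,
\begin{equation}
\label{eq-stable}
|\nu(O)-\omega(O)|\;\leq\;C\,\tn{O}_N\;t^\gamma\;,\qquad t\,=\,\nu(h)-\omega(h)\;.
\end{equation}
\end{defini}

This is a quantitative form of uniqueness among covariant states. It does not exclude anyons, because these do not define further covariant ground states.

\begin{lemma}
\label{lem-stable}
A ground state $\omega$ is stable if one of the following holds for some $\gamma>0$.

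\noindent{\rm (i)} For each self-adjoint $O\in\Dd$, the minimum of $\nu(h+\lambda O)$ over the covariant states is $\omega(h+\lambda O)+\Oo(|\lambda|^{1+\gamma})$ as $\lambda\to0$.

\noindent{\rm (ii)} For all $R,R'\in\NM$, all covariant $\nu$ and all $O$ with $O^\xi\in\Aa_{\Lambda_R}$ and $\|O^\xi\|\leq1$, one has $|\nu(O)-\omega(O)|\leq C(R+R')^C\,t^\gamma+CR^C/R'$.
\end{lemma}

\pf One may assume $t\leq1$. In case (i), $t+\lambda(\nu-\omega)(O)\geq-C_O|\lambda|^{1+\gamma}$. For $t=0$ this forces $\nu=\omega$. Otherwise take $\lambda=\pm t^{1/(1+\gamma)}$. Then the functionals $t^{-\gamma/(1+\gamma)}(\nu-\omega)$ are pointwise bounded on $\Dd$, and the Banach-Steinhaus theorem applies. In case (ii), let $\tn{O}_2=1$ and apply the hypothesis to $O^{(R)}/R$ with $R'=\lceil R^{C+2}\rceil$. By \eqref{eq-trunc} this gives $|\nu(O)-\omega(O)|\leq C'(R^{C'}t^\gamma+1/R)$. Now optimize over $R$.
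\eop

The usual hypotheses for the stability of topological order \cite{MZ} lead to (ii). Indeed, suppose that $h\geq0$ and $\omega(h)=0$, and let $P_R$ project on the kernel of $H^0_{\Lambda_R}$. A local gap $H^0_{\Lambda_R}\geq c\,R^{-C}(1-P_R)$ gives $\nu(1-P_R)\leq C'R^{C+d}t$. Then (ii) follows from local topological order in the weak form $\|P_{R+R'}(O^\xi-\omega^\xi(O^\xi))P_{R+R'}\|\leq CR^C/R'$.

\section{Magnetization at low temperature}
\label{sec-mag}

Let $\omega$ be insulating and let $u_y$ be as in \eqref{eq-bound} for $o=h$. Set
$$
\widehat{h}^\xi\;=\;\widetilde{h}^\xi-\omega^\xi(\widetilde{h}^\xi)\;,\qquad
m\;=\;-\,\tfrac12\sum_yy\times\nabla\,T_{-y}u_y\;.
$$
Both $\widehat{h}$ and the components of $m$ lie in $\Dd$, and $\omega(\widehat{h}^2)=0$ and $\omega(m)=M$. The next lemma identifies $m$ as a local magnetic moment.

\begin{lemma}
\label{lem-moment}
Uniformly in the $B$-covariant states $\nu$,
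$$
\nu(h)\;=\;\omega(h)+\nu(\widehat{h})-B\cdot\nu(m)+\Oo(|B|^2)\;.
$$
\end{lemma}

\pf Covariance of $\omega$ gives $\omega(\widetilde{h})=\omega(h)$, so $\nu(\widetilde{h})=\omega(h)+\nu(\widehat{h})$. Moreover, $\nu(u_y)=\nu(T^B_{-y}u_y)$. By \eqref{eq-TB} and \eqref{eq-gauge},
$$
\nu(T_{-y}u_y-u_y)\,=\,\nu\big((1-g^{\phi_{-y}})T_{-y}u_y\big)\,=\,\tfrac12\,B\cdot\big(y\times\nu(\nabla T_{-y}u_y)\big)+\Oo\big(|B|^2|y|^2\tn{u_y}_{10}\big)\;.
$$
Summing over $y$ completes the proof.
\eop

The term $\nu(\widehat{h})$ has no sign, and a priori it can contribute at order $|B|$ or more. Theorem~\ref{theo-adia} in the appendix shows that it does not.

\begin{theo}
\label{theo-mag}
Let $\omega$ be an insulating ground state and let $M$ be given by \eqref{eq-Mdef}.

\noindent{\rm (i)} There are $C$ and $\kappa>0$ such that, for $|B|\leq1$,
\begin{equation}
\label{eq-sub}
p(\infty,B)\;\geq\;p(\infty,0)+M\cdot B-C\,|B|^{1+\kappa}\;.
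\end{equation}
In particular, if $p(\infty,\cdot)$ is differentiable at $0$, then its gradient is $M$.

\noindent{\rm (ii)} If $\omega$ is stable, then for every $\theta>0$ there are $C$ and $\kappa>0$ such that, for $0<|B|\leq1$ and $|B|^{-\theta}\leq\beta\leq\infty$,
$$
\big|\,p(\beta,B)-p(\beta,0)-M\cdot B\,\big|\;\leq\;C\,|B|^{1+\kappa}\;.
$$
\end{theo}

\pf Set $b=|B|$ and let $(B^-,B^+)$ be $(0,B)$ or $(B,0)$. Suppose that a $B^-$-covariant state $\nu$ satisfies the hypothesis \eqref{eq-close} of Theorem~\ref{theo-adia}, and let $\nu'$ be the $B^+$-covariant state provided there. Applying Lemma~\ref{lem-moment} to $\nu$ and $\nu'$ gives
\begin{equation}
\label{eq-compare}
\nu'(h)\;=\;\nu(h)-M\cdot(B^+-B^-)+\Oo(b^{1+\kappa})\;.
\end{equation}
The choice $B^-=0$, $\nu=\omega$ and $\gamma=1$ proves (i).

For (ii), choose $\nu$ such that it attains the supremum \eqref{eq-var} at $B^-$ up to $b^2$. Then
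$$
\nu(h)\;\leq\;e(B^-)+\frac{L\ln2}{\beta}+b^2\;\leq\;\omega(h)+C\,b^{\min\{\theta,\frac12\}}\;.
$$
By Lemma~\ref{lem-tile}(ii), $\nu$ is within $Cb^{\frac12}$ of a covariant state, which therefore obeys the same bound. Hence \eqref{eq-stable} implies \eqref{eq-close} for some $\gamma>0$, and one may take $\gamma\leq\theta$. By \eqref{eq-adia}, $s(\nu')/\beta\geq s(\nu)/\beta-Cb^{1+\gamma/2}$. Using $\nu'$ as a trial state in \eqref{eq-var}, one now gets from \eqref{eq-compare} that
$$
p(\beta,B^+)\;\geq\;p(\beta,B^-)+M\cdot(B^+-B^-)-C\,b^{1+\kappa}\;.
$$
The two choices of $(B^-,B^+)$ give the two inequalities claimed.
\eop

Part (i) also shows why differentiability requires some form of uniqueness. If $B_0=0$ and $h$ is time reversal invariant, then the pressure is even in $B$, and \eqref{eq-sub} gives the following criterion for orbital ferromagnetism.

\begin{coro}
\label{coro-kink}
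Suppose that $p(\infty,B)=p(\infty,-B)$ and that there is an insulating ground state with $M\neq0$. Then $p(\infty,B)\geq p(\infty,0)+|M\cdot B|-C|B|^{1+\kappa}$, so the pressure is not differentiable at $B=0$.
\end{coro}

\section{Magnetization in a spectral gap}
\label{sec-gap}

A covariant state $\omega$ is said to have the gap $g>0$ if, for almost all $\xi$ and all local $O\in\Aa$,
\begin{equation}
\label{eq-gap}
\omega^\xi\big(O^*[H^{0,\xi},O]\big)\;\geq\;g\,\big(\omega^\xi(O^*O)-|\omega^\xi(O)|^2\big)\;.
\end{equation}
This is a condition on the bulk, so gapless edge modes are allowed. It only concerns neutral excitations and hence does not involve the chemical potential. It implies that $\omega^\xi$ is invariant under the time evolution $\tau_t$ generated by $H^0$, and that the GNS Hamiltonian satisfies $H_\omega\Psi=0$ and $H_\omega\geq g$ on $\Psi^\perp$ (see \cite[Section~5.3]{BR}). The densities of the charge and energy currents are
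$$
j\;=\;\sum_yy\;\imath[h,n_y]\;,\qquad j(x)\;=\;T_xj\;,\qquad j^E\;=\;\tfrac12\sum_yy\;\imath[h,T_yh]\;.
$$

\begin{proposi}
\label{prop-gap}
A covariant state with a gap is insulating. The vector $M$ is given by \eqref{eq-Mintro}, and $\sigma$ is given by Kubo's formula
\begin{equation}
\label{eq-Kubo}
\sigma_l\;=\;2\,\Im m\sum_x\EE\,\langle j_{l+1}(x)\Psi\,|\,H_\omega^{-2}\,j_{l+2}\Psi\rangle\;.
\end{equation}
The seminorms of $\widehat{h}$, $k$ and $m$ are bounded in terms of $g$, $L$ and the range and norm of $h$.
\end{proposi}

\pf Let $w$ be a real even Schwartz function with $\int w=1$ whose Fourier transform is supported in $(-g,g)$. Set $W(t)=\int_{-\infty}^tw-\chi(t>0)$ and
$$
\Ii(O)\;=\;\int dt\;W(t)\,\tau_t(O)\;.
$$
By \eqref{eq-LR}, $\Ii$ is continuous on $\Dd$. It commutes with $T_y$, and a partial integration shows
$$
O-\Ii\big(\imath[H^0,O]\big)\;=\;\int dt\;w(t)\,\tau_t(O)\;.
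$$
The r.h.s.\ maps $\Psi$ to $\omega^\xi(O^\xi)\Psi$, so it has zero variance if $O$ is self-adjoint.

For $o=n$ take $u_y=\Ii(\imath[h,n_y])$. Then $\sum_yT_{-y}u_y=\Ii(\imath[H^0,n])$, and $\sum_yu_y=0$ by gauge invariance. For $o=h$ take $u_y=\frac12\Ii(\imath[h,T_yh])$. Then $\sum_yT_{-y}u_y=-\sum_yu_y=\frac12\Ii(\imath[H^0,h])$. Hence $n$ and $h$ are bound, with $k=\Ii(j)$ and $D(h)=\Ii(j^E)$.

Finally, $\Ii(O)\Psi=-\imath H_\omega^{-1}O\Psi$, where the inverse is set to zero on $\Psi$. Thus \eqref{eq-dress} gives
$$
\omega(\nabla_iD_l(h))\;=\;-\,2\,\Im m\sum_x\EE\,\langle j_i(x)\Psi\,|\,H_\omega^{-2}\,j^E_l\Psi\rangle\;,
$$
which yields \eqref{eq-Mintro}. The same identity holds for $k$ with $j$ in place of $j^E$. By covariance it is then antisymmetric in $i$ and $l$, and \eqref{eq-Kubo} follows.
\eop

If the gap stays open under changes of the field, then stability can be dispensed with. Such a gap is known to exist for weakly interacting band insulators \cite{DS,WMMMT,MMMTW}. No regularity of the states in $B$ is assumed in the next result, in contrast with results on automorphic equivalence \cite{BTW}.

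\begin{theo}
\label{theo-open}
Suppose that for every $B$ in an open set $U$ there is a ground state $\omega_B$ at field $B$ with a gap $g$ independent of $B$. Let $M(B)$ be given by \eqref{eq-Mintro} in this state. Then $p(\infty,\cdot)$ is locally Lipschitz on $U$, and its gradient is $M(B)$ for almost all $B\in U$. This holds, in particular, at every $B\in U$ at which the ground state is unique. If the ground state is unique throughout $U$, then $p(\infty,\cdot)\in C^1(U)$.
\end{theo}

\pf Apply \eqref{eq-sub} with the reference field shifted by $B$ and by $B'$. By Proposition~\ref{prop-gap} and the last statement of Theorem~\ref{theo-adia}, the constants are uniform and $M$ is bounded. For $B,B'\in U$ and $\delta=B'-B$ with $|\delta|\leq1$, this gives
\begin{equation}
\label{eq-twosided}
M(B)\cdot\delta-C|\delta|^{1+\kappa}\;\leq\;p(\infty,B')-p(\infty,B)\;\leq\;M(B')\cdot\delta+C|\delta|^{1+\kappa}\;.
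\end{equation}
So the pressure is locally Lipschitz, and the first claim follows from Rademacher's theorem and Theorem~\ref{theo-mag}(i). By \eqref{eq-twosided}, it remains to show that $M$ is continuous at a field $B$ with a unique ground state.

Let $B'\to B$. By Lemma~\ref{lem-tile}(ii), every weak$^*$ limit point of $\omega_{B'}$ is $B$-covariant and has the energy $e(B)$. Hence $\omega_{B'}\to\omega_B$. Each term $T^{B'}_xh$ is norm continuous in $B'$. By the Lieb-Robinson bound, so is $\tau_t(j^E)$. The uniform bounds \eqref{eq-LR} upgrade this to continuity in every norm $\|\cdot\|_{N,0}$. By dominated convergence, $\nabla\times\Ii(j^E)$ is continuous in $B'$ as an element of $L^1(\Omega,\Aa)$. Therefore $M(B')\to M(B)$.
\eop

\section{Dependence on the chemical potential and St\v{r}eda's formula}
\label{sec-Streda}

Let us now replace $h$ by $h-\mu n$ and indicate $\mu$ in the notation. A state is incompressible if it remains a ground state while $\mu$ varies in an open interval.

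\begin{theo}
\label{theo-Streda}
Let $\omega$ be an insulating state which is a ground state of $h-\mu n$ for all $\mu$ in an open interval $I$. Then
\begin{equation}
\label{eq-dMdmu}
\partial_\mu M(\mu)\;=\;\sigma\;,\qquad\mu\in I\;.
\end{equation}
Suppose further that $\omega$ is stable for one $\mu_0\in I$. Then for each $\mu\in I$ there are $C$ and $\kappa>0$ such that every ground state $\nu$ of $h-\mu n$ at a field $|B|\leq1$ satisfies
\begin{equation}
\label{eq-Streda}
\big|\,\nu(n)-\omega(n)-\sigma\cdot B\,\big|\;\leq\;C\,|B|^{1+\kappa}\;.
\end{equation}
If instead the pressure is differentiable at $B=0$ for all $\mu\in I$, for example by {\rm Theorem~\ref{theo-open}}, then \eqref{eq-Streda} holds with $o(|B|)$ on the r.h.s.
\end{theo}

\pf One can take $D(h-\mu n)=D(h)-\mu k$, so \eqref{eq-dMdmu} follows from \eqref{eq-Mdef}. Every $\mu\in I$ is of the form $\lambda\mu_0+(1-\lambda)\mu_1$ with $\mu_1\in I$ and $0<\lambda\leq1$. The excess energy $t$ at $\mu$ is then at least $\lambda$ times that at $\mu_0$. Hence $\omega$ is stable for all $\mu\in I$.

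Choose $\eta>0$ with $\mu\pm\eta\in I$. By Theorem~\ref{theo-mag}(ii), for $\mu'\in\{\mu-\eta,\mu,\mu+\eta\}$,
$$
\nu(h-\mu'n)\;\geq\;e(B,\mu')\;=\;\omega(h-\mu'n)-M(\mu')\cdot B+\Oo(|B|^{1+\kappa})\;,
$$
and the first relation is an equality for $\mu'=\mu$. Subtracting this equality gives
$$
\mp\,\eta\,\big(\nu(n)-\omega(n)-\sigma\cdot B\big)\;\geq\;-\,C\,|B|^{1+\kappa}\;,
$$
which is \eqref{eq-Streda}. For the last claim, use Theorem~\ref{theo-mag}(i) to identify the gradients and repeat the argument.
\eop

For periodic systems with a gap, $\sigma$ is the coefficient of the Hall current induced by a constant electric field \cite{WMMMT}. In $d=2$, the Hall conductance $2\pi\sigma_3$ is an integer for invertible states \cite{KS}, and for spin systems with finitely many anyons it is rational \cite{BCFO,Dro}. None of this is used above. Let us also note that $\sigma\neq0$ forces $M(\mu)\neq0$ for all but at most one $\mu\in I$. By Corollary~\ref{coro-kink}, an incompressible Hall state of a time reversal invariant Hamiltonian is thus always accompanied by a kink of the pressure.

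\section{Independent particles in a mobility gap}
\label{sec-free}

This section shows that the hypotheses of Theorem~\ref{theo-mag} do not require a gap. Let $\Hs$ be a bounded covariant one-particle Hamiltonian of finite range on $\ell^2(\ZM^d)\otimes\CM^L$, with the Fermi level shifted to $0$. Let $\pi_x$ be the projection on the site $x$, and $\Tt(\cdot)=\EE\,\TR(\pi_0\,\cdot)$ the trace per unit volume. Set $P=\chi(\Hs\leq0)$ and $Q=1-P$. The energy density is the second quantization $h=d\Gamma(\frac12\{\pi_0,\Hs\})$, and $\omega$ is the quasi-free state given by $P$. Suppose that, for some $\alpha>0$,
\begin{equation}
\label{eq-loc}
\EE\,\|\pi_0P\pi_x\|\;=\;\Oo(|x|^{-\infty})\;,\qquad\Tt\big(\chi(|\Hs|\leq\eta)\big)\;\leq\;C\,\eta^\alpha\;.
\end{equation}
This holds in a gap. It also holds in the localized regime of the Anderson model with a bounded single-site density, by \cite{AG} and the Wegner estimate.

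\begin{proposi}
\label{prop-free}
Under the hypothesis \eqref{eq-loc}, $\omega$ is a stable insulating ground state and
\begin{equation}
\label{eq-free}
M_l\;=\;\frac{\imath}{2}\;\Tt\big(\,|\Hs|\,\big[[X_{l+1},P],[X_{l+2},P]\big]\big)\;.
\end{equation}
\end{proposi}

\pf For $G=1$ or $G=\Hs$, set $G_0=\frac12\{\pi_0,G\}$, $o=d\Gamma(G_0)$ and
$$
u_y\;=\;-\,d\Gamma\big(\pi_yPG_0Q+QG_0P\pi_y\big)\;.
$$
Since $\|\pi_0P\pi_x\|\leq1$, all moments of this quantity decay rapidly. Hence $u_y$ obeys the required bounds. As $PGQ=0$, one has $\sum_yT_{-y}u_y=0$. Thus $\widetilde{o}=d\Gamma(PG_0P+QG_0Q)$, which has zero variance. So $\omega$ is insulating.

Set $Y_l=Q[X_l,P]$, so that $[X_l,P]=Y_l-Y_l^*$. Summing the above over all translates shows that $\sum_xT_xD_l(o)$ is the second quantization of $\frac12\{G,Y_l+Y_l^*\}$. By \eqref{eq-dress} and the cyclicity of $\Tt$,
\begin{align*}
\omega(\nabla_iD_l(h))&\;=\;\tfrac{\imath}{2}\,\Tt\big(P\,[Y_i+Y_i^*,\{\Hs,Y_l+Y_l^*\}]\big)\\
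&\;=\;\tfrac{\imath}{2}\,\Tt\big(\Hs\,(Y_lY_i^*-Y_iY_l^*)+\Hs\,(Y_i^*Y_l-Y_l^*Y_i)\big)\;.
\end{align*}
The first summand acts in the range of $Q$ and the second in that of $P$. So this is equal to $\frac{\imath}{2}\Tt(|\Hs|\,[Y_i-Y_i^*,Y_l-Y_l^*])$, and \eqref{eq-free} follows.

Now let $\nu$ be covariant with one-particle density matrix $\varrho$, and set $Z=Q\varrho Q+P(1-\varrho)P$. Then $0\leq Z\leq1$ and $t=\nu(h)-\omega(h)=\Tt(|\Hs|Z)$. In particular, $\omega$ is a ground state. Moreover, $\Tt(Z)\leq t/\eta+C\eta^\alpha$ for all $\eta>0$, so that $\Tt(Z)\leq Ct^{\alpha/(1+\alpha)}$.

To compare $\nu$ with $\omega$, add a second copy of the fermions with operators $c$, and consider the state $\nu^\xi\otimes\omega^\xi$. The rotation of $a$ into $c$ preserves supports and is generated by $\sum_xS_x$, where
$$
S_x\;=\;\sum_f\;\imath\,\big(a^*(f)c(f)-c^*(f)a(f)\big)
$$
and $f$ runs over the $2L$ vectors $P\delta_{x,i}$ and $Q\delta_{x,i}$. Let $O$ be supported in $\Lambda_R$ with $\|O\|\leq1$, and let $O_\vartheta$ be its rotation by the angle $\vartheta$. Then
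$$
|\nu^\xi(O)-\omega^\xi(O)|\;\leq\;\int_0^{\pi/2}d\vartheta\;\sum_x\big|(\nu^\xi\otimes\omega^\xi)([S_x,O_\vartheta])\big|\;.
$$
The GNS vector is annihilated by $c(Q\delta_{x,i})$ and by $c^*(P\delta_{x,i})$. Its images under $a(Q\delta_{x,i})$ and $a^*(P\delta_{x,i})$ have norm at most $(\TR\,\pi_xZ)^{\frac12}$. Hence each summand is at most $C(\TR\,\pi_xZ)^{\frac12}$. For $x\notin\Lambda_R$ it is also at most $C\sum_{y\in\Lambda_R}\|\pi_yP\pi_x\|$. Using the first bound inside $\Lambda_{R+R'}$ and the second outside, one finds
$$
|\nu(O)-\omega(O)|\;\leq\;C\,(R+R')^d\,\Tt(Z)^{\frac12}+C\,R^d/R'\;.
$$
So Lemma~\ref{lem-stable}(ii) applies.
\eop

Formula \eqref{eq-free} is the one obtained in \cite{ST} for $\lim_{\beta\to\infty}\partial_Bp$. By Theorem~\ref{theo-mag}, it is also the derivative of the zero-temperature pressure. If the density of states does not vanish near the Fermi level, then $\omega$ varies with $\mu$ and Theorem~\ref{theo-Streda} does not apply.

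\appendix

\section{Adiabatic change of the magnetic field}
\label{app-adia}

Let $\omega$ be a covariant state. The only facts used here about $\widehat{h}$, $k$ and $m$ are that they are self-adjoint elements of $\Dd$, that $\omega(\widehat{h}^2)=0$, and that \eqref{eq-dress} holds.

\begin{theo}
\label{theo-adia}
Given $0<\gamma\leq1$, $N_0$ and $C_0$, there are $0<\kappa\leq\gamma/2$ and $C$ with the following property. Let $0<b=|B|\leq1$, and let $(B^-,B^+)$ be $(0,B)$ or $(B,0)$. Let $\nu$ be a $B^-$-covariant state with
\begin{equation}
\label{eq-close}
|\nu(O)-\omega(O)|\;\leq\;C_0\,b^\gamma\,\tn{O}_{N_0}\;,\qquad O\in\Dd\;.
\end{equation}
Then there is a $B^+$-covariant state $\nu'$ with
\begin{equation}
\label{eq-adia}
|\nu'(\widehat{h})-\nu(\widehat{h})|\leq Cb^{1+\kappa}\,,\qquad|\nu'(m)-\omega(m)|\leq Cb^{\kappa}\,,\qquad s(\nu')\geq s(\nu)-Cb^{1-\gamma/2}\,.
\end{equation}
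The exponent $\kappa$ depends only on $\gamma$ and $N_0$. The constant $C$ depends on $\omega$ and $B_0$ only through bounds on the seminorms of $\widehat{h}$, $k$ and $m$.
\end{theo}

\pf It suffices to consider small $b$. Step~3 will produce an exponent $c\in\NM$ which depends only on $N_0$. In terms of it, set
$$
\kappa=\frac{\gamma}{24(c+2)}\;,\quad R=\lceil b^{-\kappa}\rceil\;,\quad K=R^3\;,\quad r=K^{c+2}\;,\quad q=Kr\;,\quad\ell=\Big(\frac{2\pi q}{b}\Big)^{\frac12}\;.
$$
Then $q\in\NM$, $r\leq Cb^{-\gamma/8}$ and $R\ll r\ll\ell$. Let $h'$, $k'$ and $m'$ be the truncations at scale $R$ of $\widehat{h}$ and of the components of $k$ and $m$. By \eqref{eq-trunc}, they differ from the original observables by $\Oo(b^\infty)$ in every seminorm. Hence it is enough to prove \eqref{eq-adia} for $h'$ and $m'$.

\vspace{.2cm}

\noindent{\bf Step 1: the vortex array.} In the plane orthogonal to $B$, oriented by $B^+-B^-$, place a square lattice of side $\ell$. Its offset is chosen uniformly at random, and $\langle\cdot\rangle$ denotes the average over the offset. The lines through the lattice points in the direction of $B$ are called axes. The cores are the cylinders of radius $r$ around them, or discs if $d=2$. Their union is denoted by $Z$.

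Let $f$ be a fixed smooth probability density on the unit disc, rescaled to the radius $r$. Let $G$ be the Green function of the torus of side $\ell$, so that $\Delta G=\ell^{-2}-\delta$. Set
$$
A\;=\;2\pi q\;(-\partial_2,\partial_1)\,(G*f)\;,
$$
extended periodically and constantly along the axes. The curl of $A$ is $B^+-B^-$ outside of $Z$, and in addition there is a flux $-2\pi q$ through each core. Let
$$
\epsilon(x)\;=\;\frac{q}{(r+{\rm dist}(x,\mbox{axes}))^2}\;.
$$
The derivatives of $G$ of order $i=1,2$ are bounded by $C|x|^{-i}$. Near the core one derivative can be put on $f$. Therefore
\begin{equation}
\label{eq-Abounds}
|A|\leq C\sqrt{q\epsilon}\leq CK\;,\qquad|\partial A|+b\leq C\epsilon\;,\qquad\epsilon(y)\leq\epsilon(x)\,(1+|x-y|)^2\;.
\end{equation}
Integration over a period cell gives, at every point $x$,
\begin{equation}
\label{eq-Aaverages}
\langle A\rangle=0\;,\qquad\langle\epsilon\rangle\leq Cb\ln\ell\;,\qquad\langle|A|^2\rangle\leq Cqb\ln\ell\;,\qquad\langle\epsilon^2\rangle\leq CbK/r\;.
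\end{equation}

\noindent{\bf Step 2: the evolution.} For a vector potential $a$ and $x\in\RM^d$, let $\Gamma^a_x=g^\phi$, where $\phi(z)$ is the integral of $a$ along the segment from $x$ to $z$. With $a^\pm(x)=\frac12B^\pm\times x$, equation \eqref{eq-TB} reads $T^{B^\pm}_x=\Gamma_x^{a^\pm}T_x$. For $t\in[0,1]$ set $a_t=a^-+tA$, and let $\alpha_t$ be generated by
$$
F_y(t)\;=\;-\,A(y)\cdot\Gamma^{a_t}_y\,T_yk'\;.
$$
We need the expectations $E_x(O)=\nu(\alpha_1\,\Gamma_x^{a_1}\,T_xO)$ for $O=h'$ and $O=m'$. Fix $x\in\ZM^d$ and pass to the radial gauge around $x$ by setting
$$
\zeta_t\;=\;(\Gamma^{a_0}_x)^{-1}\,\alpha_t\,\Gamma_x^{a_t}\;,\qquad\nu_x\;=\;\nu\circ\Gamma^{a_0}_x\;.
$$
Then $E_x(O)=\nu_x(\zeta_1T_xO)$, and $\nu_x=\nu\circ T_{-x}$ because $\nu$ is $B^-$-covariant.

Let us compare $\zeta_t$ with the one-parameter group $\bar\zeta_t$ generated by
$$
\bar F\;=\;A(x)\cdot\Big(X-\sum_yT_yk'\Big)\;.
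$$
Differentiation shows $\partial_t\zeta_t(O)=\zeta_t(\imath[\bar F+V(t),O])$, where $V=\sum_yV_y$ and
$$
V_y(t)\;=\;\Big(\int_x^yA-A(x)\cdot(y-x)\Big)\,n_y\,+\,A(x)\cdot T_yk'\,-\,A(y)\cdot g^{\psi}\,T_yk'\;.
$$
Here $\psi(z)$ is the flux of $a_t$ through the triangle $(x,y,z)$. Indeed, $(\Gamma_x^{a_t})^{-1}\Gamma^{a_t}_y=g^\psi$ on $\Aa$ by Stokes' theorem. The curl of $a_t$ is bounded by $C\epsilon$. For $z\in y+\Lambda_R$, \eqref{eq-Abounds} thus gives $|\psi(z)|\leq C\epsilon(x)R^3(1+|y-x|)^3$. Together with Taylor's formula for $A$, this yields
\begin{equation}
\label{eq-V}
V_y(t)\in\Aa_{y+\Lambda_R}\;,\qquad\|V_y(t)\|\;\leq\;C\,K^4\,\epsilon(x)\,(1+|y-x|)^4\;.
\end{equation}

\noindent{\bf Step 3: the local energy balance.} Call an observable $O$ {\it tame of size $\lambda$} if $\|O^\xi\|_{N,x}\leq C_NK^{c_N}\lambda$ for all $N$. The constants have to be independent of $\xi$, $x$, $b$, the offset and all time variables. The observables $T_xh'$ and $T_xm'$ are tame of size $1$.

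The group $\bar\zeta_t$ is the product of a gauge automorphism and an evolution as in \eqref{eq-LR} with $J_0\leq CKR$. So it preserves tameness and size for $|t|\leq1$. By \eqref{eq-deriv} and \eqref{eq-V}, the commutators with $\bar F$ and $V(t)$ preserve tameness and multiply the size by $|A(x)|$ and $\epsilon(x)$ respectively. Only finitely many of these operations are used below. We let $c$ be the largest exponent of $K$ which results. It depends only on $N_0$.

Let $O$ be tame of size $1$. By \eqref{eq-close} and the covariance of $\omega$,
\begin{equation}
\label{eq-nuomega}
|\nu_x(O)-\omega(O)|\;\leq\;C\,K^c\,b^\gamma\;.
\end{equation}
By \eqref{eq-dress}, $\omega(\imath[\bar F,O])=A(x)\cdot\sum_y\omega(\imath[T_y(k-k'),O])$. Due to \eqref{eq-comm} this is $\Oo(b^\infty)$. Applying it also to $\bar\zeta_t(O)$ and integrating, one gets
\begin{equation}
\label{eq-invar}
\omega(\imath[\bar F,O])\;=\;\Oo(b^\infty)\;,\qquad\omega(\bar\zeta_tO)\;=\;\omega(O)+\Oo(b^\infty)\;.
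\end{equation}
Furthermore, DuHamel's formula reads
\begin{equation}
\label{eq-DuHamel}
\zeta_t(O)-\bar\zeta_t(O)\;=\;\int_0^tdu\;\zeta_u\big(\imath[V(u),\bar\zeta_{t-u}O]\big)\;,
\end{equation}
and the r.h.s.\ has norm at most $CK^c\epsilon(x)$. These three facts already imply
\begin{equation}
\label{eq-Em}
|E_x(m')-\omega(m')|\;\leq\;C\,K^c\,\big(b^\gamma+\epsilon(x)\big)\;.
\end{equation}

For $h'_x=T_xh'$, apply \eqref{eq-DuHamel} twice and expand $\bar\zeta_1$ to second order. This gives
$$
\big\|\,\zeta_1(h'_x)-h'_x-\imath[\bar F,h'_x]-Y-Y'\,\big\|\;\leq\;C\,K^c\,\epsilon(x)^2\;,
$$
where
$$
Y=\int_0^1du\,(1-u)\;\bar\zeta_u\big(\imath[\bar F,\imath[\bar F,h'_x]]\big)\;,\qquad
Y'=\int_0^1du\;\bar\zeta_u\big(\imath[V(u),\bar\zeta_{1-u}h'_x]\big)\;.
$$
These are tame of size $|A(x)|^2$ and $\epsilon(x)$ respectively.

\vspace{.1cm}

\noindent{\bf Claim:} $\omega(Y)=\Oo(b^\infty)$ and $\omega(Y')=\Oo(b^\infty)$.

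\vspace{.1cm}

For $Y$ this is \eqref{eq-invar}. For $Y'$, the outer $\bar\zeta_u$ can be dropped by \eqref{eq-invar}. Set $O=\bar\zeta_{1-u}h'_x$. Again by \eqref{eq-invar}, $\omega(O^2)=\omega(h'^2)+\Oo(b^\infty)$, and this is $\Oo(b^\infty)$ because $\omega(\widehat{h}^2)=0$. Cauchy-Schwarz and \eqref{eq-V} now give
$$
|\omega([V_y,O])|\;\leq\;\Oo(b^\infty)\,(1+|y-x|)^4\;.
$$
By \eqref{eq-comm}, the same quantity is also at most $CK^c(1+|y-x|)^{-12}$. The geometric mean of the two bounds is summable over $y$, which proves the claim.

\vspace{.1cm}

By the claim and \eqref{eq-nuomega}, $\nu_x(Y)$ and $\nu_x(Y')$ gain a factor $b^\gamma$. Moreover,
$$
\nu_x(h'_x)\,=\,\nu(h')\;,\qquad\nu_x(\imath[\bar F,h'_x])\,=\,A(x)\cdot J\;,\qquad J\,=\,\nu\Big(\nabla h'-\sum_y\imath[T_yk',h']\Big)\;.
$$
The vector $J$ depends neither on $x$ nor on the offset. In conclusion,
\begin{equation}
\label{eq-Eh}
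\big|E_x(h')-\nu(h')-A(x)\cdot J\big|\;\leq\;CK^c\big(b^\gamma|A(x)|^2+b^\gamma\epsilon(x)+\epsilon(x)^2\big)+\Oo(b^\infty)\;.
\end{equation}
With $\omega$ in place of $\nu$, both $\nu(h')$ and $J$ would be $\Oo(b^\infty)$. So \eqref{eq-nuomega} also gives
\begin{equation}
\label{eq-J}
|\nu(h')|+|J|\;\leq\;C\,K^c\,b^\gamma\;.
\end{equation}

\noindent{\bf Step 4: resetting the cores.} Outside of $Z$, the potential $a_1-a^+$ has zero curl. Its circulation around each core is $-2\pi q\in2\pi\ZM$. Hence it is the gradient of a function $\varphi$ with values in $\RM/2\pi\ZM$, which we extend by $0$ to $Z$. Let $\nu''$ be the product of the following states:

\begin{itemize}
\item outside of $Z$, the restriction of $\nu\circ\alpha_1\circ g^\varphi$;
\item on each core, the restriction of $\omega\circ(\Gamma^{a^+}_{v})^{-1}$, where $v$ is a point on its axis.
\end{itemize}

\noindent Let $O$ be $h'$ or $m'$. For a site $x$ there are three cases.

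\vspace{.1cm}

\noindent(a) If ${\rm dist}(x,Z)>2R$, then $\Gamma_x^{a_1}=g^\varphi\,\Gamma_x^{a^+}$ on $\Aa_{x+\Lambda_R}$. Hence $\nu''(T^{B^+}_xO)=E_x(O)$.

\vspace{.1cm}

\noindent(b) If $x$ lies in a core, at a distance larger than $2R$ from its boundary, then $\nu''(T^{B^+}_xO)=\omega(g^\psi T_xO)$ with $\psi(z)=\frac12B^+\cdot((x-v)\times z)$. The slope of $\psi$ is at most $br$. So this expectation differs from $\omega(O)$ by at most $CbrR^5$.

\vspace{.1cm}

\noindent(c) Otherwise $x$ is within $2R$ of the boundary of a core, and we only use $\|O\|\leq CR$.

\vspace{.1cm}

\noindent W.r.t.\ the offset, case (c) has probability at most $CrR/\ell^2\leq CbR/K$. Cases (b) and (c) together have probability at most $Cr^2/\ell^2\leq Cbr$.

Now average over the offset. In case (a) use \eqref{eq-Eh} and \eqref{eq-Aaverages}. As $\langle A\rangle=0$, the term $A(x)\cdot J$ averaged over case (a) is minus its average over cases (b) and (c). The latter is controlled by \eqref{eq-J}, and so is $\nu(h')$ in these two cases. For every $x$, one obtains
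$$
\big|\langle\nu''(T^{B^+}_xh')\rangle-\nu(h')\big|\;\leq\;C\,b\,\Big(K^cb^\gamma q\ln\ell+\frac{K^{c+1}}{r}+K^{c+1}b^\gamma r+b\,r^2R^5+\frac{R^2}{K}\Big)+\Oo(b^\infty)\;.
$$
The second and the last term in the bracket are at most $1/R$. The others are at most $b^\gamma r^4\ln\ell\leq Cb^{\gamma/2}\ln\ell$. Treating $m'$ in the same way with \eqref{eq-Em}, one finds that
\begin{equation}
\label{eq-final}
\big|\langle\nu''(T^{B^+}_xh')\rangle-\nu(h')\big|\,\leq\,Cb^{1+\kappa}\;,\qquad
\big|\langle\nu''(T^{B^+}_xm')\rangle-\omega(m')\big|\,\leq\,Cb^{\kappa}\;.
\end{equation}

\noindent{\bf Step 5: entropy and covariance.} Let $\Lambda$ be a large cube centered at the origin. In the definition of $\nu''$, replace $\alpha_1$ by the evolution generated by the terms $F_y(t)$ supported in $\Lambda$. By the Lieb-Robinson bound, the estimates \eqref{eq-final} then still hold on average over $x\in\Lambda$, up to an error which vanishes as $\Lambda\uparrow\ZM^d$. The new evolution is implemented by a unitary in $\Aa_\Lambda$, so it does not change the entropy in $\Lambda$. By subadditivity,
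$$
S(\nu''|_\Lambda)\;\geq\;S(\nu''|_{\Lambda\setminus Z})\;\geq\;S(\nu|_\Lambda)-L\ln2\;|\Lambda\cap Z|\;.
$$
Here $\langle|\Lambda\cap Z|\rangle\leq Cbr|\Lambda|\leq Cb^{1-\gamma/2}|\Lambda|$, and averaging over the offset can only increase the entropy. Finally, apply Lemma~\ref{lem-tile}(i) to the state $\langle\nu''\rangle$, the field $B^+$ and the cube $\Lambda$. For $\Lambda$ large enough, the resulting state $\nu'$ satisfies \eqref{eq-adia}.
\hfill$\Box$

\end{document}
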